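# Short proofs of point separation and of non-vanishing of Poincaré series on Ol'shanskii semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Achab, Betten and Krötz on discrete quotients $\Gamma\backslash S$ of complex Ol'shanskii semigroups. Point separation is proved without representation theory, and by bounded functions for every discrete $\Gamma$. Convergence of Poincaré series follows from the mean value inequality and Schur orthogonality. Non-vanishing, whose printed statement needs a correction, follows from dominated convergence.

## 1. Introduction

Let $G$ be a connected Lie group of dimension $n$ with Lie algebra $\mathfrak g$. Let $W\subset\mathfrak g$ be a non-empty open convex $\operatorname{Ad}(G)$-invariant cone containing no affine line. Assume that $W$ is elliptic: for $X\in W$, $\operatorname{ad}X$ is semisimple with imaginary spectrum. Let $S=G\operatorname{Exp}(iW)$ be the associated complex Ol'shanskii semigroup, and let $\Gamma<G$ be any discrete subgroup.

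### Previous results

Achab, Betten and Krötz [ABK] assume that $\operatorname{Ad}(G)$ is closed. Their Theorem A says that holomorphic functions separate the points of $\Gamma\backslash S$, and that bounded ones do if $\Gamma$ is cocompact. Their Theorem B concerns the convergence and non-vanishing of Poincaré series in highest weight representations.

Their proofs rest on Krötz's theory of Bergman spaces on $S$, including its Plancherel theorem [K1]. They also use Neeb's non-linear convexity theorem, estimates for weight multiplicities, the Harish-Chandra and Bruhat decompositions, and a uniqueness theorem for Dirichlet series.

We know of no other proof in this generality. Miebach [Mi] showed that $\Gamma\backslash S$ need not be Stein. For semisimple groups, Muić [Mu] treats Poincaré series of smooth vectors using Casselman–Wallach theory. For Hermitian symmetric spaces there are non-vanishing results of Žunar [Z] and, in finite covolume, of Ioos, Lu, Ma and Marinescu [ILMM].

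### Statements

**Theorem A.** *Every function on a finite subset of $\Gamma\backslash S$ extends to a bounded, integrable, holomorphic function on $\Gamma\backslash S$. In particular, the Carathéodory semimetric of $\Gamma\backslash S$ is a metric.*

For the second theorem, fix a compactly embedded Cartan subalgebra $\mathfrak t$ and a regular element $Y\in W\cap\mathfrak t$. Call a root $\alpha$ positive if $\alpha(iY)>0$. These are the positive systems used in [ABK].

Let $HW$ be the set of highest weights $\lambda$ of the unitary highest weight representations $(\pi_\lambda,\mathcal H_\lambda)$ of $G$, and let $v_\lambda$ be a unit highest weight vector. Write $\mathcal H_\lambda^{\omega}$ and $\mathcal H_\lambda^{-\omega}$ for the analytic and the hyperfunction vectors.

Let $\Lambda$ be the spectrum of the $L^1$-Bergman space of $S$. By this we mean the set of $\lambda\in HW$ for which some non-zero coefficient $s\mapsto\langle\pi_\lambda(s)v,w\rangle$ is integrable on $S$. Put
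$$P(x)=\sum_{\gamma\in\Gamma}\pi_\lambda(\gamma)x .$$

**Theorem B.** *Assume that $\operatorname{Ad}(G)$ is closed and that $G$ has compact centre.*

(i) *For every $\lambda\in\Lambda$ and $x\in\mathcal H_\lambda^\omega$, the series $P(x)$ converges absolutely in $\mathcal H_\lambda^{-\omega}$ to a $\Gamma$-fixed vector.*

(ii) *Let $\mu\in\Lambda$. The stabilizer $F$ of the line $\mathbb Cv_\mu$ in $\Gamma$ is finite. For $\lambda=\nu+m\mu$, with $\nu\in HW$ and $m\ge1$ an integer, $P(v_\lambda)$ converges absolutely. Moreover:*

* (a) *for fixed $\nu$ and all but finitely many $m$, we have $P(v_\lambda)\ne0$ if and only if $\sum_{\gamma\in F}\pi_\lambda(\gamma)v_\lambda\neq0$;*
* (b) *there is an $m_0$, independent of $\nu$, such that $P(v_\lambda)\ne0$ whenever $m\ge m_0$ and $F$ fixes $v_\lambda$.*

(iii) *The set $\Lambda$ is non-empty, and $G$ has a $\Gamma$-spherical unitary highest weight representation, that is, one with a cyclic $\Gamma$-fixed hyperfunction vector.*

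In (b), $F$ fixes $v_\lambda$ if $\nu=0$ and $|F|$ divides $m$. It does so for all $\nu$ and $m$ if $\Gamma$ is torsion-free.

**A correction.** Theorem B(ii) of [ABK] is printed as saying that $P(v_\lambda)\ne0$ for all but finitely many $\lambda\in\Lambda$. This is false; Section 6 gives two counterexamples. The body of [ABK] asserts only that some weight in a progression gives a non-zero series, and deduces its Theorem 3.11. Part (ii) above is an exact criterion for all large $m$, and Section 5 recovers Theorem 3.11. We do not treat the further Theorems C and D of [ABK].

### What is new

The proofs of Theorems A and B use none of the tools of [ABK] listed above. Their main inputs are Hörmander's estimate for Theorem A and Schur orthogonality for Theorem B.

They also give more. Theorem A needs neither cocompactness nor closedness of $\operatorname{Ad}(G)$. Theorem B(i) is proved for all of $\Lambda$ and all analytic vectors, whereas [ABK, Proposition 3.8] treats $\mathfrak t$-finite vectors and doubles of square-integrable weights.

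Several ideas are classical. Summation by the mean value inequality and the use of high powers go back to Poincaré, Siegel and Godement. Averaging squares of $L^2$ sections is familiar from work of Gromov and Kollár. The reproducing formula is used as in the coorbit theory of Feichtinger and Gröchenig. The link between invariant convex and plurisubharmonic functions, and the Stein property of $S$, are due to Neeb [N1]. We prove what we need of these directly.

## 2. Preliminaries

We recall the definition of $S$ [N2, Ch. XI]. Let $G_{\mathbb C}$ be the simply connected group with Lie algebra $\mathfrak g_{\mathbb C}$, and let $G_1=\langle\exp\mathfrak g\rangle\subset G_{\mathbb C}$. The set $G_1\exp(i\overline W)$ is a closed subsemigroup of $G_{\mathbb C}$, homeomorphic to $G_1\times\overline W$ by the polar map. It contains $S_1=G_1\exp(iW)$ as an ideal that is open in $G_{\mathbb C}$.

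If $G$ is simply connected, then $\overline S=G\operatorname{Exp}(i\overline W)\cong G\times \overline W$ is the universal cover of this semigroup. In general one divides that cover by $\pi_1(G)$. The group $G$ acts freely and properly on $S$ from either side. The involution $(g\operatorname{Exp}iX)^*=(\operatorname{Exp}iX)g^{-1}$ reverses products and corresponds to $s\mapsto\bar s^{-1}$ on $G_{\mathbb C}$.

Since $\operatorname{tr}\operatorname{ad}$ vanishes on the open set $W$, we have $\det\operatorname{Ad}=1$. Hence $G$ is unimodular, and a bi-invariant holomorphic $n$-form on $G_{\mathbb C}$ induces a nowhere vanishing form $\Omega$ on $S$. Integrability refers to the measure $ds=|\Omega\wedge\overline\Omega|$. Translations by elements of $\overline S$ are injective and preserve $\Omega$. Thus
$$\int_S u(asb)\,ds\le\int_S u(s)\,ds\qquad(u\ge0,\ a,b\in\overline S),\tag{1}$$
with equality for $a,b\in G$.

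**Lemma 1.** *Let a Lie group $L$ act properly on $S$ by biholomorphic maps, preserving a measure $\sigma$ with continuous positive density. For each compact $Q\subset S$ there is a constant $C$ such that every holomorphic $h$ satisfies*
$$\int_L\sup_{s\in Q}|h(l\cdot s)|\,dl\le C\int_S|h|\,d\sigma ,$$
*where $dl$ is left Haar measure.*

*Proof.* Let $U$ be a compact neighbourhood of $Q$. The mean value inequality, applied to $s\mapsto h(l\cdot s)$, bounds the supremum by $C'\int_{lU}|h|\,d\sigma$. Integrate over $l$ and interchange the integrals. For each $s$, the set $\{l:s\in lU\}$ lies in a left translate of the compact set $\{l:lU\cap U\ne\emptyset\}$, so its measure is bounded independently of $s$. ∎

## 3. Proof of Theorem A

Replacing $G$ by its universal cover and $\Gamma$ by its preimage does not change $\Gamma\backslash S$. So in this section $G$ is simply connected.

We use two standard results of complex analysis.

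* **Stein manifolds.** A manifold is Stein if and only if it has a smooth strictly plurisubharmonic exhaustion [H, Theorem 5.2.10]. Simply connected complex Lie groups are Stein [MM], and so are coverings of Stein manifolds [St].
* **Hörmander's estimate** [De, Corollary 5.3]. On an $n$-dimensional Stein manifold, let $\omega$ be a Kähler form and $\psi$ a locally integrable function with $i\partial\bar\partial\psi\ge\omega$. Then every $\bar\partial$-closed $(n,1)$-form that is square-integrable for $\omega$ and $e^{-\psi}$ equals $\bar\partial\eta$ for an $(n,0)$-form $\eta$ with $\int|\eta\wedge\bar\eta|e^{-\psi}<\infty$.

**Lemma 2.** *There is a smooth, positive, $G\times G$-invariant, strictly plurisubharmonic function $\varphi$ on $S$ with*
$$\varphi(st)\le\min(\varphi(s),\varphi(t))\qquad(s,t\in S).\tag{2}$$
*Moreover, $S$ is Stein.*

*Proof.* The dual cone $W^*$ has non-empty interior. Consider the Koecher–Vinberg function
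$$\chi(X)=\int_{W^*}e^{-\xi(X)}\,d\xi\qquad(X\in W).$$
It is $\operatorname{Ad}(G)$-invariant. Differentiation under the integral shows that its Hessian $\chi''$ is positive definite and that $\chi'(X)V\le0$ for $V\in W$. Each point of $\partial W$ is annihilated by a non-zero element of $W^*$, so the integral diverges there. By Fatou's lemma, $\chi\to\infty$ at each point of $\partial W$.

Define $\varphi(g\operatorname{Exp}iX)=\chi(X)$. This function is invariant under $G\times G$ and under $*$. It descends to $S_1$, where we compute.

Put $A=2i\operatorname{ad}X$ and $E(t)=(e^t-1)/t$, and note that $E>0$ on $\mathbb R$. For $s=g\exp(iX)$ we have $s^*s=\exp(2iX)$. The left and right logarithmic differentials of $\exp$ at $2iX$ are $E(-A)$ and $E(A)$. They are invertible because $A$ has real spectrum, so $X$ depends smoothly on $s$.

Fix $Z\in\mathfrak g_{\mathbb C}$. Along the complex curve $z\mapsto s\exp(zZ)$ we have
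$$\exp(2iX(z))=\exp(-\bar z\bar Z)\,s^*s\,\exp(zZ).$$
Differentiating in $z$ and in $\bar z$ gives
$$2i\,E(-A)\,\partial_zX=Z,\qquad 2i\,E(A)\,\partial_{\bar z}X=-\bar Z .$$
Extend $\chi'$ and $\chi''$ complex-multilinearly. Invariance of $\chi$ gives $\chi'(X)\circ A=0$. Therefore, for all small $z$,
$$\partial_z\varphi=\frac1{2i}\,\chi'(X)Z,\qquad
\partial_{\bar z}\partial_z\varphi=\frac14\,\chi''(X)\big(E(A)^{-1}\bar Z,\,Z\big).\tag{3}$$

The maps $e^{t\operatorname{ad}X}$ fix $X$ and preserve $\chi$, so $\operatorname{ad}X$ is skew for $\chi''(X)$. Hence $A$ is self-adjoint for the associated Hermitian form, and $E(A)$ is positive definite. So $\varphi$ is strictly plurisubharmonic.

Taking $Z=iV$ with $V\in W$ in the first formula of (3) gives $\frac{d}{dt}\varphi(s\exp(itV))=\chi'(X)V\le0$. Together with invariance under $G$ and $*$, this proves (2).

Finally, adding to $\varphi$ a smooth plurisubharmonic exhaustion of $G_{\mathbb C}$ gives a strictly plurisubharmonic exhaustion of $S_1$. So $S_1$ and its covering $S$ are Stein. ∎

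*Proof of Theorem A.* Let $z_1,\dots,z_r\in\Gamma\backslash S$ be distinct. The values of bounded integrable holomorphic functions at these points form a linear subspace of $\mathbb C^r$. By symmetry, it suffices to show that $(1,0,\dots,0)$ lies in its closure.

**Step 1: interpolation on $S$.** Choose a compactly supported function $\tau\le0$ on $\Gamma\backslash S$ that is smooth off the $z_j$ and equals $2n\log|\zeta|$ near each $z_j$, in local coordinates $\zeta$ centred there. For large $k$, the function $(k-1)\varphi+\tau$ is plurisubharmonic on $\Gamma\backslash S$. Pull $\tau$ back to $S$.

Let $\Sigma\subset S$ be the closed discrete preimage of $\{z_1,\dots,z_r\}$, and fix $s_1\in\Sigma$ over $z_1$. Choose $\beta\in C_c^\infty(S)$ equal to $1$ near $s_1$ and to $0$ near every other point of $\Sigma$. Apply Hörmander's estimate to $\bar\partial\beta\wedge\Omega$, with $\omega=i\partial\bar\partial\varphi$ and $\psi=k\varphi+\tau$. It gives a function $u$ with
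$$\bar\partial u=\bar\partial\beta,\qquad\int_S|u|^2e^{-k\varphi-\tau}\,ds<\infty .$$
Then $\beta-u$ is holomorphic. The smooth function $u$ vanishes on $\Sigma$, because $|\zeta|^{-2n}$ is not locally integrable. So $h=(\beta-u)^2$ equals $1$ at $s_1$, vanishes on the rest of $\Sigma$, and satisfies
$$\|h\|:=\int_S|h|\,e^{-k\varphi}\,ds<\infty .$$

**Step 2: averaging.** By Lemma 1 for the left action of $\Gamma$, the series $f^\Gamma(s)=\sum_\gamma f(\gamma s)$ converges locally uniformly for every holomorphic $f$ with $\|f\|<\infty$. Its value at each point is continuous in $f$ for this norm. By construction, $h^\Gamma$ takes the values $(1,0,\dots,0)$.

**Step 3: boundedness.** For $a\in S$ put $h_a(s)=h(as)$. By (1) and (2), left and right translations do not increase $\|\cdot\|$. Apply Lemma 1 to the *right* action of $\Gamma$, the set $Q=\{a\}$ and the function $t\mapsto h(ts)$. This gives
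$$\sum_{\gamma\in\Gamma}|h(a\gamma s)|\le C_a\|h\|\qquad\text{for all }s\in S.$$
So $(h_a)^\Gamma$ is bounded. It is integrable on $\Gamma\backslash S$, since (1) and (2) also give $\int_S|h_a|\,ds\le e^{k\varphi(a)}\|h\|$.

As $a\to1$, we have $h_a\to h$ pointwise and $\|h_a\|\le\|h\|$. Fatou's lemma applied to $|h_a|+|h|-|h_a-h|$ yields $\|h_a-h\|\to0$. By Step 2, the values of $(h_a)^\Gamma$ at $z_1,\dots,z_r$ tend to $(1,0,\dots,0)$. ∎

## 4. Proof of Theorem B

We use three standard facts. None involves $\Gamma$ or Bergman spaces.

* **(R1)** Each $\pi=\pi_\lambda$ extends uniquely to a strongly continuous $*$-representation of $\overline S$ by bounded operators that is holomorphic on $S$ [N2, Ch. XI]. One has $\mathcal H^\omega=\pi(S)\mathcal H$. The space $\mathcal H^{-\omega}$ is complete, with defining seminorms $\eta\mapsto\|\pi(a)\eta\|$, $a\in S$ [KNÓ, Appendix].
* **(R2)** In a unitary representation, a non-zero analytic vector of weight $\lambda$ that is killed by the positive root spaces generates a copy of $\pi_\lambda$ [N2, Ch. X]. In particular, $v_\lambda\otimes v_\mu$ generates $\pi_{\lambda+\mu}$. Hence the functions $c_\lambda(s)=\langle\pi_\lambda(s)v_\lambda,v_\lambda\rangle$ satisfy $c_{\lambda+\mu}=c_\lambda c_\mu$.
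* **(R3)** Schur orthogonality [Di, Ch. 14]. Suppose that an irreducible unitary representation of a unimodular group has a non-zero square-integrable coefficient. Then all its coefficients are square-integrable, and for a suitable Haar measure
$$\int_G\langle x,\pi(g)v\rangle\langle\pi(g)v,y\rangle\,dg=\langle x,y\rangle\qquad(\|v\|=1).$$

The hypotheses of Theorem B make $\operatorname{Ad}:G\to GL(\mathfrak g)$ a proper map.

**Lemma 3.** *The group $G\times G$ acts properly on $S$.*

*Proof.* By the polar decomposition it suffices to show that $G$ acts properly on $W$. Suppose that $X$ and $X'=\operatorname{Ad}(g)X$ lie in a fixed compact subset of $W$. Then $\operatorname{Ad}(g)$ maps $(X-W)\cap(W-X)$ onto $(X'-W)\cap(W-X')$. These sets contain a fixed ball about $0$, because $W$ is open. They lie in another fixed ball, because $\overline W$ contains no line. So $\operatorname{Ad}(g)^{\pm1}$ are bounded, and $g$ lies in a fixed compact set. ∎

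*Proof of (i).* Write $\pi=\pi_\lambda$. Choose unit vectors $v,w$ for which $\langle\pi(s)v,w\rangle$ is a non-zero integrable function on $S$. Put
$$N(x)=\int_S|\langle\pi(s)x,w\rangle|\,ds\in[0,\infty],$$
so that $N(v)<\infty$. Let $H$ be one of $\{1\}$, $\Gamma$, $G$. For every $a\in S$, Lemma 1 applied to $G\times H$ gives
$$\int_H\int_G|\langle\pi(g)\pi(al)x,w\rangle|\,dg\,dl\le C_aN(x).\tag{4}$$

Taking $H=\{1\}$, $x=v$ and a suitable $a$, we find a non-zero coefficient of $\pi$ that is integrable on $G$. It is also bounded, so (R3) applies. Consequently every vector $y$ satisfies
$$\|y\|^2=\int_G|\langle\pi(g)y,w\rangle|^2\,dg\le\|y\|\int_G|\langle\pi(g)y,w\rangle|\,dg .$$
Thus (4) implies
$$\int_H\|\pi(al)x\|\,dl\le C_aN(x).\tag{5}$$

Now let $x$ be analytic, say $x=\pi(b)y$ with $b\in S$. By (R3),
$$\langle\pi(s)x,w\rangle=\int_G\langle y,\pi(b^*g)v\rangle\,\langle\pi(sg)v,w\rangle\,dg .$$
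Take absolute values, integrate over $S$, and use (5) with $H=G$ and the vector $v$:
$$N(x)\le N(v)\,\|y\|\int_G\|\pi(b^*g)v\|\,dg<\infty .$$
Finally, (5) with $H=\Gamma$ gives $\sum_\gamma\|\pi(a)\pi(\gamma)x\|<\infty$ for every $a\in S$. By (R1), this is absolute convergence in $\mathcal H^{-\omega}$. The sum is $\Gamma$-fixed by rearrangement. ∎

*Proof of (ii).* By (R2),
$$\|\pi_\lambda(a\gamma)v_\lambda\|\le\|\pi_{\lambda-\mu}(a)\|\,\|\pi_\mu(a\gamma)v_\mu\| ,$$
so $P(v_\lambda)$ converges absolutely by (i). Part (i) also gives $\sum_\gamma|c_\mu(\gamma)|<\infty$, since $v_\mu$ is analytic. Hence $F=\{\gamma\in\Gamma:|c_\mu(\gamma)|=1\}$ is finite, and by dominated convergence
$$\varepsilon_m:=\sum_{\gamma\in\Gamma\setminus F}|c_\mu(\gamma)|^m\longrightarrow0 .$$
Since $c_\lambda=c_\nu c_\mu^m$ and $|c_\nu|\le1$ on $G$,
$$\Big|\langle P(v_\lambda),v_\lambda\rangle-\sum_{\gamma\in F}c_\nu(\gamma)c_\mu(\gamma)^m\Big|\le\varepsilon_m.\tag{6}$$
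The finite sum in (6) equals $|F|\,\|pv_\lambda\|^2$, where $p=|F|^{-1}\sum_{\gamma\in F}\pi_\lambda(\gamma)$ is the orthogonal projection onto the $F$-fixed vectors. This proves (b), with any $m_0$ such that $\varepsilon_{m_0}<1$.

For fixed $\nu$ the finite sum is periodic in $m$, because $c_\mu$ is a character of $F$. So for large $m$, (6) shows that $pv_\lambda\ne0$ implies $P(v_\lambda)\neq0$. The converse holds because $P(v_\lambda)=P(pv_\lambda)$. This proves (a). ∎

*Proof of (iii).* By Theorem A for the trivial subgroup, the Hilbert space $\mathcal B$ of square-integrable holomorphic functions on $S$ is non-zero. By (1), the right translations $(R(s)f)(t)=f(ts)$ are contractions of $\mathcal B$, and they are unitary for $s\in G$. The map $s\mapsto R(s)f$ is holomorphic on $S$, since it is bounded and pointwise holomorphic.

The closed subgroup $T=\exp\mathfrak t$ is compact because $\operatorname{Ad}$ is proper. So $\mathcal B$ contains weight vectors. After perturbing and rescaling $Y$, we may assume that $\exp(2\pi Y)=1$. Put $b=\operatorname{Exp}(iY)$.

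If $f\neq0$ has weight $\lambda$, analytic continuation gives $R(b)f=e^{\lambda(iY)}f$. Hence $f$ is an analytic vector and $\lambda(iY)$ is an integer $\le0$. Choose $f$ with $\lambda(iY)$ maximal. A positive root vector would increase this number, so it kills $f$. By (R2), $f$ generates a copy of $\pi_\lambda$.

Let $w$ represent evaluation at $b$ on this copy. Then $\langle\pi_\lambda(s)f,w\rangle=f(bs)$ for $s\in G$, hence by analytic continuation for $s\in S$. This function is non-zero and lies in $L^2(S)$. By (R2), its square has the form $\langle\pi_{2\lambda}(s)v_{2\lambda},w'\rangle$. So $\mu_0:=2\lambda$ belongs to $\Lambda$.

By (ii), $\eta=P(v_{m\mu_0})$ is non-zero for suitable $m$. To see that it is cyclic, suppose that an analytic vector $\pi(a)y$ is orthogonal to $\pi(G)\eta$. The holomorphic function $s\mapsto\langle\pi(s)y,\eta\rangle$ then vanishes on the maximal totally real submanifold $Ga$, hence on $S$. So $y\perp\pi(G)\pi(S)\eta$, and irreducibility gives $y=0$. ∎

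## 5. Prescribing the direction of the weight

We now recover [ABK, Theorem 3.11], keeping the hypotheses of Theorem B. Let
$$D=\{\lambda\in i\mathfrak t^*:\lambda(iX)\le0\text{ for all }X\in W\cap\mathfrak t\}.$$
Call an element of $i\mathfrak t^*$ dominant if it is dominant for the positive compact roots. All highest weights are dominant, so the dominance hypothesis below is necessary.

For this refinement we use two more known facts, as [ABK] does. If $\xi$ is a dominant weight of $T$ in the interior of $D$, then $j\xi\in HW$ for all large integers $j$ (Harish-Chandra's criterion, [N2, §XII.5]). If $\lambda\in HW\cap D$, then $\pi_\lambda$ is contractive on $S$ [K2, Lemma IV.13].

**Corollary.** *Let $U\subset D$ be an open cone containing a dominant element. Then there is $\lambda\in U\cap HW$ such that $\pi_\lambda$ is $\Gamma$-spherical and contractive and has compact kernel.*

*Proof.* Rays through weights of $T$ are dense, so $U$ contains a dominant weight $\xi$ of $T$. For large $j$, multiply the integrable coefficient of $\pi_{\mu_0}$ found above by the bounded function $c_{j\xi}$. By (R2), this shows that $\mu=\mu_0+j\xi$ lies in $\Lambda$. It also lies in $U$ when $j$ is large.

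By Theorem B(ii), some multiple $\lambda=m\mu\in U$ has $P(v_\lambda)\neq0$, and this vector is cyclic as before. The non-zero function $c_\lambda=c_\mu^m$ lies in $L^2(G)$ and is invariant under $\ker\pi_\lambda$. So this kernel is compact. ∎

## 6. Why the printed non-vanishing statement must be changed

For $G=SU(1,1)\cong SL(2,\mathbb R)$, the semigroup $S$ consists of the matrices $\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL(2,\mathbb C)$ that map the closed unit disc into the open disc. On $S$ we have $\max(1,|b|,|c|)<|d|$, and $ds$ is $|d|^{-2}$ times Lebesgue measure in $(b,c,d)$. The representation of weight $k$ has the coefficient $d^{-k}$. Hence $\Lambda$ contains all weights $k\ge5$.

1. For $\Gamma=\{\pm1\}$, we have $P(v_k)=0$ for every odd $k$. So the finite group $F$ cannot be ignored.
2. Take $G=SL(2,\mathbb R)\times U(1)$ with the product cone, and $\Gamma=SL(2,\mathbb Z)\times\{1\}$. All weights $(8,l)$ with $l\ge1$ lie in $\Lambda$, and $F=SL(2,\mathbb Z)\cap SO(2)$ fixes their highest weight vectors. But each $P(v_{(8,l)})$ is a classical cusp form of weight $8$ for $SL(2,\mathbb Z)$, and so it is zero. Thus infinitely many exceptions can remain even when $F$ acts trivially.

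## References

Numbering in [ABK] refers to the arXiv version.

[ABK] D. Achab, F. Betten, B. Krötz, *Discrete group actions on Stein domains in complex Lie groups*, Forum Math. 16 (2004); arXiv:math/0004025.

[De] J.-P. Demailly, *Analytic Methods in Algebraic Geometry*, International Press, 2012.

[Di] J. Dixmier, *$C^*$-Algebras*, North-Holland, 1977.

[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, North-Holland, 1973.

[ILMM] L. Ioos, W. Lu, X. Ma, G. Marinescu, *Bergman kernels and Poincaré series*, arXiv:2603.04842.

[K1] B. Krötz, *On Hardy and Bergman spaces on complex Ol'shanskii semigroups*, Math. Ann. 312 (1998), 13–52.

[K2] B. Krötz, *The Plancherel theorem for biinvariant Hilbert spaces*, Publ. RIMS 35 (1999), 91–122.

[KNÓ] B. Krötz, K.-H. Neeb, G. Ólafsson, *Spherical representations and mixed symmetric spaces*, Represent. Theory 1 (1997), 424–461.

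[MM] Y. Matsushima, A. Morimoto, *Sur certains espaces fibrés holomorphes sur une variété de Stein*, Bull. Soc. Math. France 88 (1960), 137–155.

[Mi] C. Miebach, *Sur les quotients discrets de semi-groupes complexes*, arXiv:0804.3556.

[Mu] G. Muić, *Smooth cuspidal automorphic forms and integrable discrete series*, arXiv:1610.05483.

[N1] K.-H. Neeb, *On the complex and convex geometry of Ol'shanskii semigroups*, Ann. Inst. Fourier 48 (1998), 149–203.

[N2] K.-H. Neeb, *Holomorphy and Convexity in Lie Theory*, de Gruyter, 1999.

[St] K. Stein, *Überlagerungen holomorph-vollständiger komplexer Räume*, Arch. Math. 7 (1956), 354–361.

[Z] S. Žunar, *On the non-vanishing of Poincaré series on irreducible bounded symmetric domains*, arXiv:2501.06876.
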